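\documentclass[12pt]{amsart}

\usepackage{fullpage,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bN{\mathbb{N}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\al{\alpha}
\def\pa{\partial}
\def\dd{\textnormal{d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{ques}{Question}[section]
\theoremstyle{definition}
\newtheorem{rmks}{Remark}[section]

\title{Spectral numbers and poles of twisted motivic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanco, Budur, and van der Veer asked whether every spectral number of a semi-weighted homogeneous polynomial is achieved by a differential form whose motivic zeta function has no other non-integral pole. We show that the answer is negative for plane curves and in every number of variables greater than three, even modulo integers. The answer is positive under a transversality condition.
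\end{abstract}

\maketitle

\section{Introduction}

According to the strong monodromy conjecture, the poles of the motivic zeta function of a polynomial $f\in\bC[x_0,\ldots,x_n]$ are roots of its $b$-function; see \cite{BSZ, DY, Es} for recent progress. Most roots are not poles. Following Veys \cite{Ve}, one can try to recover the missing information from the zeta functions $Z^{mot}_{f,g}(s)$ in which the form $\dd x$ is replaced by $g\,\dd x$. This succeeds for monodromy eigenvalues \cite{Ve, NV, CV} and fails for roots of $b$-functions \cite{Bo}. For spectral numbers, Blanco, Budur, and van der Veer asked:

\begin{ques}[{\cite[Question 1.1]{BBV}}]\label{que}
Given a semi-weighted homogeneous polynomial $f$ and a spectral number $\al$ of $f$ at the origin, can one find a polynomial $g$ which achieves $\al$ and for which $-\al$ is the only non-integral pole of $Z^{mot}_{f,g}(s)$?
\end{ques}

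We answer this in the negative:

\begin{thms}\label{thmA}
Let $n=1$ or $n\ge 3$. There are a semi-weighted homogeneous polynomial $f$ in $n+1$ variables and a spectral number $\al$ of $f$ such that, for every $g$ achieving $\al$, the zeta function $Z^{mot}_{f,g}(s)$ has a pole outside $\bZ\cup(-\al+\bZ)$. For $n\ge3$ one can take $f$ weighted homogeneous.
\end{thms}

We explain the terms. Fix weights $w_i=\wt(x_i)\in\bQ_{>0}$. The polynomial $f$ is {\it semi-weighted homogeneous} with {\it initial part} $f_1$ if $f_1$ is weighted homogeneous of weight $1$ with an isolated singularity, and all monomials of $f-f_1$ have weight $>1$. Put $l(\beta)=\sum_iw_i(\beta_i+1)$, and let $V^\al$, resp. $V^{>\al}$, be the ideal of $\bC\{x_0,\ldots,x_n\}$ generated by the $x^\beta$ with $l(\beta)\ge\al$, resp. $l(\beta)>\al$. These ideals induce the $V$-filtration on the quotient by the Jacobian ideal $(\pa f)$, see \cite[\S3]{BBV}. One says that $g$ {\it achieves} $\al$ if it lies in $V^\al+(\pa f)$ but not in $V^{>\al}+(\pa f)$. The spectral numbers are the numbers achieved by some $g$. Since $f$ can have other singular points, zeta functions are taken at the origin unless we call them global.

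Theorem \ref{thmA} is a consequence of the next two results. The first one settles the question for both the local and the global zeta function.

\begin{thms}\label{thmC}
Let $f=x^3+xy^3+y^5$ and $\al=\frac{10}{9}$. For every polynomial $g$ achieving $\al$ there is an integer $e\ge2$ such that $-\frac{2e+2}{e+3}$ is a pole of $Z^{mot}_{f,g}(s)$, and also of the global zeta function on $\bC^2$.
\end{thms}

Here the obstruction is algebraic: a polynomial cannot vanish on just one branch of an irreducible curve. In the second result only the Taylor series of $g$ matters, so allowing holomorphic germs $g$ does not help.

\begin{thms}\label{thmH}
Let
$$
(h,\gamma)=\left(z_1^2+z_2^3,\ \tfrac56\right)\quad\text{or}\quad(h,\gamma)=\left(z_1^2+z_2^3+z_3^7,\ \tfrac{41}{42}\right).
$$
Let $a>\deg h$ and $r\ge0$ be integers, and let $f$ be semi-weighted homogeneous with initial part
$$
xy^2+x^a+h(z)+u_1v_1+\ldots+u_rv_r,
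$$
where $\wt(u_i)=\wt(v_i)=\frac12$. Then $\al=r+\gamma+\frac{a+3}{2a}$ is a spectral number of $f$. For every $g$ achieving $\al$, both $-\al$ and $-\al'$ are poles of $Z^{mot}_{f,g}(s)$, where
$$
\al'=r+2+\gamma-\frac3\rho>\al
$$
and $\rho$ depends on $g$. Either $\rho=\infty$, or $\rho=\frac{k}{1-w}$ with $k\in\bZ_{>0}$ and $w<1$ the weight of a monomial in the variables $z_i$ with $i\ge2$.
\end{thms}

\begin{rmks}
The smallest case is $f=xy^2+x^4+z_1^2+z_2^3$, a suspension of Arnold's singularity $Q_{10}$, with $\al=\frac{41}{24}$. The hyperplane $x=0$ is tangent to $f=0$ along the $y$-axis, and $g=x$ has the extra pole $-\frac{17}{6}$. Perturbing $g$ moves this pole. For instance, $g=x-y^j$ gives $\rho=j+2$. The pole would become integral only for $\rho=\frac{18}{5}$, whereas a finite $\rho$ always lies in $\frac12\bZ$.
\end{rmks}

In the absence of such tangencies the answer is positive:

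\begin{thms}\label{thmP}
Let $f$ be semi-weighted homogeneous and let $g=x^\beta$. Assume that
\be\label{eqT}
f_1|_{\{x_i=0\text{ for }i\in I\}}\text{ has no critical point except the origin, for all }I\subset\{i\mid\beta_i\ne0\}.
\ee
Then $-l(\beta)$ is a pole of $Z^{mot}_{f,g}(s)$, and the only other possible pole is $-1$. In particular, Question \ref{que} has a positive answer if $f_1$ is homogeneous or a sum of powers of the variables.
\end{thms}

\begin{rmks}\label{rmkB}
The bound on the poles in Theorem \ref{thmP} is due to \cite{BBV}. It is stated in \cite[Theorem 1.4]{BBV} under a weaker assumption, namely that $f_1$ contains no monomial $x_ix_j^k$ with $i\ne j$ and $\beta_i\neq0$. That assumption does not suffice. It holds for the smooth cubic
$$f=(x+y)^2(x-y)+4xyz+2z^3$$
and $g=z$, but the line $z=0$ is tangent to the cubic. This produces the pole $-\frac52$, see \ref{subC}. Since $-1$ is not a monodromy eigenvalue of $f$, this pole is not a root of the twisted $b$-function $b_{f,g}(s)$. So \cite[Theorem 1.3]{BBV} also needs a stronger assumption, such as (\ref{eqT}). The untwisted results of \cite{BBV} are not affected.
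\end{rmks}

\begin{rmks}
The analog of Question \ref{que} for arbitrary isolated singularities was already known to fail \cite[Remark 1.5]{BBV}. Fonteyne and Veys \cite{FV} found unexpected poles for particular forms attached to plane curves, such as Hessians and generic polars. Theorems \ref{thmC} and \ref{thmH} differ from the latter in treating all forms that achieve a given spectral number.
\end{rmks}

\begin{rmks}
We prove no new case of the strong monodromy conjecture itself, and our examples do not contradict it. We do not know the answer to Question \ref{que} in three variables.
\end{rmks}

\section{Motivic zeta functions}

\subsection{Zeta functions and arcs}\label{subZ}

Let $\mu:Y\to\bC^{n+1}$ be an embedded resolution of $fg$. Let $E_i$ be the components of $\mu^{-1}(\{fg=0\})$, and let $E_I^\circ$ be the set of points lying exactly on the $E_i$ with $i\in I$. Denote by $N_i$ and $\nu_i-1$ the orders of $f\circ\mu$ and $\mu^*(g\,\dd x)$ along $E_i$. With $T=\bL^{-s}$,
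\be\label{eqZ}
Z^{mot}_{f,g}(s)=\bL^{-(n+1)}\sum_I[E_I^\circ\cap\mu^{-1}(0)]\prod_{i\in I}\frac{(\bL-1)\bL^{-\nu_i}T^{N_i}}{1-\bL^{-\nu_i}T^{N_i}}.
\ee
The coefficients lie in the ring $R$ obtained from the Grothendieck ring of complex varieties by inverting $\bL$ and all $\bL^i-1$ with $i>0$. The global version uses $[E_I^\circ]$ instead. A number $-\lambda$ is a {\it pole} if $\lambda$ belongs to every finite set $\Omega\subset\bQ_{>0}$ for which
\be\label{eqO}
Z^{mot}_{f,g}(s)\in R\left[T,\ (1-\bL^{-\nu}T^N)^{-1}\mid \nu/N\in\Omega\right].
\ee
Every pole of the topological zeta function
$$
Z^{top}_{f,g}(s)=\sum_I\chi(E_I^\circ\cap\mu^{-1}(0))\prod_{i\in I}\frac1{N_is+\nu_i}
$$
is a pole of $Z^{mot}_{f,g}(s)$, and likewise globally, see \cite{DL1, Ve}.

We specialize all motivic integrals by the virtual Poincar\'e polynomial. They then take values in $K=\bQ(\!(\bL^{-1/2})\!)$. We write $\deg$ for the degree in $\bL$, so the class of a variety has degree equal to its dimension. The measure $\vol$ is normalized by $\vol(t^i\bC[\![t]\!])=\bL^{-i}$. All arcs are centered at the origin. Put
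$$
U_m=\int_{\{\ord f\ge m\}}\bL^{-\ord g},\qquad S_m=U_m-\bL^{-1}U_{m-1}\quad(m\ge2).
$$
By the change of variables formula \cite{DL2}, the series (\ref{eqZ}) specializes to $\sum_{m\ge1}(U_m-U_{m+1})T^m$. The $S_m$ are motivic counterparts of averages of Igusa's exponential sums. They are invariant under formal changes of coordinates, since these induce automorphisms of the jet spaces at the origin. The {\it contribution} of a set of arcs to $S_m$ is obtained by restricting both integrals to that set.

\begin{lem}\label{lemP}
Let $0<\al<\al'$ be rational numbers and let $0\ne c\in K$. Let $m$ run over the positive multiples of some integer.

(i) If $S_m=c\,\bL^{-\al m}$, then $-\al$ is a pole of $Z^{mot}_{f,g}(s)$.

(ii) If $\deg(S_m-c\,\bL^{-\al m})=-\al'm+O(1)$, then $-\al$ and $-\al'$ are poles.
\end{lem}

\begin{proof}
Let $\Omega$ satisfy (\ref{eqO}). Then $\sum S_mT^m$ is rational. For sufficiently divisible $N$, its denominator divides a power of $\prod_{\lambda\in\Omega\cup\{0\}}(1-\bL^{-\lambda N}T^N)$. Hence for all large multiples $m$ of $N$,
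$$
S_m=\sum_{\lambda\in\Omega\cup\{0\}}p_\lambda(m)\bL^{-\lambda m}
$$
with polynomials $p_\lambda$ over $K$. If $p$ is a nonzero polynomial over $K$, then $\deg p(m)$ is constant for $m\gg0$. So any nonzero expression of this shape has degree $-\lambda m+O(1)$, where $\lambda$ is the smallest number that occurs in it. Applied to $S_m$, this gives $\al\in\Omega$. Applied to $S_m-c\,\bL^{-\al m}$ in case (ii), it gives $\al'\in\Omega$.
\end{proof}

\begin{lem}\label{lemQ}
If $u,v$ are new variables, then replacing $f$ by $f+uv$ multiplies $S_m$ by $\bL^{-m}$.
\end{lem}

\begin{proof}
Fix all coordinates of the arc except $v$. If $\ord u\le m-2$, then $uv$ is uniformly distributed in an ideal containing $t^{m-1}$, and the contribution is zero. The remaining pairs $(u,v)$ form a set of volume $\bL^{-m}$ on which $\ord(uv)\ge m$.
\end{proof}

\subsection{Proof of Theorem \ref{thmP}}

By (\ref{eqT}), the weighted blowup of the origin is an embedded $\bQ$-resolution of $fg$ over a neighborhood of the origin. This is what the proof of \cite[Theorem 1.4]{BBV} uses. That proof shows that the poles lie in $\{-1,-l(\beta)\}$.

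We show that $-l(\beta)$ is a pole. Note that $0<w_i<1$ for all $i$. Take $m$ such that all $mw_i$ are integers. For a nonzero arc, let $\delta=\min_i\ord(x_i)/w_i$. Then $\delta\ne m-1$, and $\delta>m-1$ holds exactly when $\ord x_i\ge mw_i$ for all $i$. On the arcs with $\delta>m-1$ one has $\ord f\ge m$. They contribute $c\,\bL^{-l(\beta)m}$, with $c\ne0$ independent of $m$.

Suppose $\delta<m-1$. Let $\xi_i$ be the coefficient of $t^{\delta w_i}$ in $x_i$, so that $\xi\ne0$. Apply (\ref{eqT}) to $I=\{i\mid\beta_i\ne0,\ \xi_i=0\}$. It gives $k\notin I$ with $\pa_kf_1(\xi)\ne0$, and then $\ord\pa_kf=\delta(1-w_k)$. For $\lambda\in\bC$, add $\lambda t^{m-1-\delta(1-w_k)}$ to $x_k$. The exponent is an integer larger than $\delta w_k$, so $\delta$, $\xi$, and $\ord g$ do not change. By Taylor's formula, $f$ changes by $\lambda\,\pa_kf_1(\xi)t^{m-1}$ modulo $t^m$.

Partition the arcs according to $\delta$ and the least admissible $k$. On each part, this action of $\bC$ identifies $\{\ord f\ge m-1\}$ with $\{\ord f\ge m\}\times\bC$. So these arcs contribute zero, and Lemma \ref{lemP} (i) applies.

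Finally, every spectral number is achieved by a monomial. Condition (\ref{eqT}) holds for all $\beta$ if $f_1$ is a sum of powers of the variables. By Bertini's theorem, it also holds in general linear coordinates if $f_1$ is homogeneous. $\hfill\Box$

\subsection{Proof of Theorem \ref{thmC}}\label{subC}

The weights of $x,y$ are $\frac39,\frac29$. The only monomial of weight $\frac59$ is $xy$, and the partial derivatives of $f$ only involve monomials of weight $\ge\frac69$. So $g$ achieves $\frac{10}9$ exactly when it is a nonzero multiple of $xy$ plus terms of higher weight. Such a $g$ has a node at the origin. Let $\Gamma$ be its branch tangent to $x=0$, and $\Gamma'$ the other branch.

The germ of $f$ consists of a cusp and a smooth branch $C$, both tangent to $x=0$. The polynomial $f$ is irreducible. Otherwise it would have a root $x\in\bC[y]$ dividing $y^5$, and no monomial in $y$ is a root. Since $f$ has multiplicity $3$, it does not divide $g$. Hence $\Gamma\ne C$, and the intersection number $e=\Gamma\cdot C\ge2$ is finite.

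Blowing up the $e$ infinitely near points common to $\Gamma$ and $C$ gives curves $E_1,\ldots,E_e$. One more blowup, at $E_1\cap E_2$, gives a curve $E_0$ and completes the resolution. The data $(N,\nu)$ are
$$
E_0:(9,10),\qquad E_1:(3,4),\qquad E_i:(i+3,2i+2)\quad(2\le i\le e).
$$
The branches of $f$ have data $(1,1)$, and those of $g$ have data $(0,2)$.

Let $\lambda=\frac{2e+2}{e+3}$, so $1<\lambda<2$. The curve $E_e$ meets $C$, $\Gamma$, and one exceptional curve. On these three curves $\nu-\lambda N$ equals $1-\lambda$, $2$, and $\lambda-2$. So $E_e$ contributes
$$
\frac1{e+3}\left(-1+\frac1{1-\lambda}+\frac12+\frac1{\lambda-2}\right)<0
$$
to the residue of $Z^{top}_{f,g}(s)$ at $-\lambda$. The only other curve that can have $\nu/N=\lambda$ is $E_1$, when $e=3$. It meets only $E_0$ and $\Gamma'$, and contributes $\frac13(-\frac12+\frac12)=0$. Thus $-\lambda$ is a pole.

For the global statement, the identity $3x\pa_xf+2y\pa_yf-9f=y^5$ shows that $f=0$ is smooth outside the origin. We claim that over such a smooth point every exceptional curve of the minimal resolution of $fg$ has $\nu>2N$. The first one has $N=1$ and $\nu\ge3$. A later center on the strict transform of $f$ also lies on that of $g$, so blowing it up raises $N$ by $1$ and $\nu$ by at least $2$. At any other center, the new $N$ is the sum of the $N$'s of the exceptional curves through it, and the new $\nu$ is at least the sum of their $\nu$'s. This proves the claim. Since $\lambda<2$, the global residue at $-\lambda$ equals the local one. $\hfill\Box$

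\medskip

The pole in Remark \ref{rmkB} is found in the same way. Blowing up the origin shows that $(3s+4)Z^{top}_{f,g}(s)$ is the zeta function of the cubic curve in $\mathbb P^2$, twisted by the line $z=0$. Resolving their simple tangency gives curves with data $(1,3)$ and $(2,5)$. The second one has residue $\frac12(-1+2-\frac23+\frac12)\ne0$ at $-\frac52$.

\section{Deformations of the transversal singularity}

We use the notation of Theorem \ref{thmH}, and write $h=\sum_{i=1}^pz_i^{a_i}$, so that $\gamma=\sum1/a_i$. Let $z^b$ run over the monomial basis of the Milnor algebra of $h$, given by $0\le b_i\le a_i-2$. No $z^b$ involves $z_1$, and none has weight exactly $1$. For
\be\label{eqH}
H(y,z)=h(z)+\sum_b\tau_b(y)z^b,\qquad\text{with }\tau_b(0)=0\text{ if }\wt(z^b)<1,
\ee
define
\be\label{eqR}
\rho=\min_{\wt(z^b)<1}\frac{\ord_y\tau_b}{1-\wt(z^b)}\in\bQ_{>0}\cup\{\infty\}.
\ee

\subsection{A normal form}

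\begin{lem}\label{lemN}
A polynomial $g$ achieves $\al$ if and only if $g(0)=0$ and $\pa_xg(0)\ne0$. In that case there are formal coordinates in which $g$ is a constant multiple of $x$ and $f=F+\sum_iu_iv_i$, where
$$
F=xy^2+x^a+h(z)+\sum_b\sigma_b(x,y)z^b
$$
and all monomials of the last sum have weight $>1$.
\end{lem}

\begin{proof}
The weight $\frac1a$ of $x$ is smaller than those of the other variables, and $\al$ is $\frac1a$ plus the sum of all the weights. The partial derivatives of $f$ only involve monomials of weight $\ge\frac12$. This gives the first claim. It also shows that taking $g/\pa_xg(0)$ as the new coordinate $x$ does not change the initial part of $f$.

We now apply Arnold's reduction \cite{Ar}, with $x,y$ as parameters. Let $\zeta_i$ run over the variables $z,u,v$. The part of $f$ of a given weight $\delta>1$ can be written as $\sum_i\varphi_i\,\pa f_1/\pa\zeta_i$ plus a $\bC[x,y]$-linear combination of the $z^b$, where $\varphi_i$ has weight $\delta-1+\wt(\zeta_i)$. The substitution $\zeta_i\mapsto\zeta_i-\varphi_i$ removes the first sum. It otherwise changes only terms of weight $>\delta$. These substitutions, performed for increasing $\delta$, converge formally.
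\end{proof}

The series $H=F|_{x=0}$ is of the form (\ref{eqH}), and (\ref{eqR}) defines the number $\rho$ of Theorem \ref{thmH}. Since $\wt(y)=\frac{a-1}{2a}$ and all monomials of $H-h$ have weight $>1$,
\be\label{eqRho}
\rho>\frac{2a}{a-1}>2.
\ee
The first inequality is equivalent to $\al'>\al$.

\subsection{Log discrepancies}

We use two facts on log canonical (lc) pairs. Let $S$ be a smooth divisor on a smooth variety $X$, and let $D$ be an effective divisor not containing $S$. If $(S,D|_S)$ is lc, then $(X,S+D)$ is lc near $S$; this is inversion of adjunction \cite[Theorem 5.50]{KM}. Also, a pair is lc if and only if its crepant pullback under a finite surjective map is lc \cite[Proposition 5.20]{KM}. We write $A(G)$ for the log discrepancy of a prime divisor $G$ over affine space.

\begin{lem}\label{lemL}
Let $H$ be a polynomial as in (\ref{eqH}), with $\rho<\infty$. Then every prime divisor $G$ over a suitable neighborhood of the origin in $\bC^{p+1}$ satisfies
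$$
A(G)\ge\ord_GH+\big(1-(1-\gamma)\rho\big)\ord_Gy.
$$
\end{lem}

\begin{proof}
Give $y$ the weight $1/\rho$. Then $H$ is the sum of a polynomial $H_1\ne h$ of weight $1$ and terms of higher weight. Put $P(z)=H_1(1,z)$. We first prove the lemma assuming that $(\bC^p,\{P=0\})$ is lc.

Under this assumption, the divisor $D_1$ of $yH_1$ is lc outside the origin. Where $y\ne0$, this follows from the $\bC^*$-action. Where $y=0$ and $z\neq0$, the divisor has normal crossings, because $h$ has an isolated singularity.

Let $\mu:Y\to\bC^{p+1}$ be the weighted blowup, $E$ its exceptional divisor, and $D_Y$ the strict transform of the divisor $D$ of $yH$. A standard chart of $Y$ is a quotient of $\bC^{p+1}$ by a cyclic group acting freely outside the preimage of $E$. This preimage is a hyperplane. On it, the pullback of $D_Y$ cuts out the slice of $D_1$ obtained by setting one coordinate equal to $1$. The slice is lc, again by the $\bC^*$-action. By the two facts above, $(Y,E+D_Y)$ is lc near $E$.

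With $N=\ord_EH$ one has $\ord_Ey=N/\rho$ and $A(E)=N(\gamma+1/\rho)$. Hence
$$
K_Y+E+D_Y=\mu^*(K_{\bC^{p+1}}+D)-(1-\gamma)NE,
$$
and so
$$
A(G)-\ord_G(yH)+(1-\gamma)N\ord_GE\ge0.
$$
Since $N\ord_GE\le\rho\ord_Gy$, the inequality follows.

It remains to check the assumption on $P$. If $p=2$, then $P=z_1^2+z_2^3+c_1z_2+c_0$ with $(c_1,c_0)\ne(0,0)$. This curve has at worst a node. So the lemma holds for $p=2$.

If $p=3$, then
$$P=z_1^2+z_2^3+c_1(z_3)z_2+c_0(z_3),$$
where $c_1$ has degree $\le4$, the polynomial $c_0-z_3^7$ has degree $\le5$, and these two are not both zero. Consider a plane $z_3=\lambda$. If $c_1(\lambda)$ or $c_0(\lambda)$ is nonzero, the section of $P=0$ by this plane has at worst a node, and inversion of adjunction applies.

Otherwise $(0,0,\lambda)$ is the only possible singular point in the plane. Either $c_1\neq0$ and it vanishes at $\lambda$ to order $\le4$, or $c_0$ is not a seventh power and vanishes to order $\le6$. Thus $P$ is of the form (\ref{eqH}) for $p=2$ and $y=z_3-\lambda$, and its invariant (\ref{eqR}) is at most $6$. The case $p=2$, in which $1-\gamma=\frac16$, gives $A(G)\ge\ord_GP$ near that point. Hence $P$ is lc.
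\end{proof}

\begin{lem}\label{lemV}
Let $H$ be a formal series as in (\ref{eqH}), with $\rho<\infty$. Then for all $j,m\ge1$,
$$
\deg\vol\{\ord y=j,\ \ord H\ge m\}\le-m-j+(1-\gamma)\rho j.
$$
\end{lem}

\begin{proof}
Truncating the $\tau_b$ at a high order changes neither the set nor $\rho$, so we may assume that $H$ is a polynomial. Take an embedded resolution of $yH$ with components $G_i$. By the change of variables formula, the volume is a convergent sum of terms of degree at most $-\sum k_iA(G_i)$. Here $k_i\in\bN$ satisfy $\sum k_i\ord_{G_i}y=j$ and $\sum k_i\ord_{G_i}H\ge m$. Now apply Lemma \ref{lemL}.
\end{proof}

\subsection{Proof of Theorem \ref{thmH}}

By Lemmas \ref{lemN} and \ref{lemQ}, it suffices to verify the assumption of Lemma \ref{lemP} (ii) for the pair $(F,x)$, with $r=0$ in the formulas for $\al$ and $\al'$. Let $m$ be a multiple of $2a$ and of all $a_i$, such that $m/\rho$ is an integer. For an arc put
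$$
j=\ord y,\qquad d=\min\{\ord(xy^2),\ \ord(x^a),\ \ord(z_1^{a_1}),\ldots,\ord(z_p^{a_p})\}.
$$
We ignore the arcs with a zero coordinate, which form a set of measure zero.

We first bound the orders of the monomials $x^iy^kz^b$ of $\sum\sigma_bz^b$. Write $w=\wt(z^b)$, so that $\ord z^b\ge wd$. By (\ref{eqR}),
\be\label{eqII}
\ord(y^kz^b)\ge(1-w)\rho j+wd\qquad\text{if }i=0\text{ and }w<1.
\ee
We claim that
\be\label{eqI}
\ord(x^iy^kz^b)>d\qquad\text{in all other cases.}
\ee
This is clear if $w>1$. If $i\ge1$ and $k\ge2$, the monomial is a proper multiple of $xy^2$. If $i\ge1$ and $k\le1$, then $x^iy^k=(xy^2)^{k/2}(x^a)^{(i-k/2)/a}$. So the order of the monomial is at least $d$ times its weight, and its weight is $>1$. This proves (\ref{eqI}), and the proof is valid for any positive real numbers assigned as orders to the variables.

\medskip
\noindent{\it Step 1. The arcs with $d<\rho j$ and $d\le m-2$ contribute zero to $S_m$.}

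This is the usual argument for nondegenerate polynomials, cf. \cite{DH}. Fix the orders of all coordinates. By (\ref{eqII}) and (\ref{eqI}), the coefficient of $t^d$ in $F$ is a nonempty partial sum of $xy^2+x^a+\sum z_i^{a_i}$, evaluated at the leading coefficients of the arc. Its exponents are linearly independent, so it has no critical point on the torus. Hence, for $i\ge1$, the coefficient of $t^{d+i}$ in $F$ is a nonconstant affine function of the $i$-th subleading coefficients of the arc, once the earlier ones are fixed. Since $m-1>d$, the vanishing of the coefficient of $t^{m-1}$ multiplies the volume by $\bL^{-1}$.

\medskip
\noindent{\it Step 2. The arcs with $\rho j\ge m$.}

By Step 1 we may assume $d\ge m-1$. By the choice of $m$, this forces $\ord x\ge m/a$ and $\ord z_i\ge m/a_i$. The conditions on $z$ have volume $\bL^{-\gamma m}$. If $d\ge m$, then $\ord F\ge m$. If $d=m-1$, then $xy^2$ is the only monomial of $F$ of order $<m$, so $\ord F=m-1$. Put
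$$
\kappa=\frac{\bL}{\bL+1},\qquad\epsilon=(1-\bL^{-1})\kappa,\qquad j_0=\frac{(a-1)m}{2a},
$$
and note that $\int_{\{\ord x\ge i\}}\bL^{-\ord x}=\kappa\bL^{-2i}$.

If $j\ge j_0$, then $\ord x\ge m/a$ already implies $d\ge m$. These $j$ together contribute
$$
(1-\bL^{-1})\,\kappa\bL^{-2m/a}\,\bL^{-j_0}\,\bL^{-\gamma m}=\epsilon\,\bL^{-\al m}.
$$

If $j<j_0$, then $d\ge m$ means $\ord x\ge m-2j$, and $d=m-1$ means $\ord x=m-1-2j$. Such a $j$ contributes
$$
(1-\bL^{-1})^2\,\bL^{-j-\gamma m}\left(\kappa\bL^{-2(m-2j)}-\bL^{-1}\bL^{-2(m-1-2j)}\right)=-\epsilon(\bL-1)\bL^{3j-(2+\gamma)m}.
$$

Let $j_1=m/\rho$ if $\rho<\infty$, and $j_1=1$ otherwise. By (\ref{eqRho}), $j_1<j_0$. We sum over $j\ge j_1$ and use $3j_0-(2+\gamma)m=-\al m$. The total contribution of this step is
\be\label{eqS}
\epsilon(1-\theta)\,\bL^{-\al m}+\epsilon\theta\,\bL^{3j_1-(2+\gamma)m},\qquad\text{where }\theta=\frac{\bL-1}{\bL^3-1}.
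\ee
The second term has degree
\be\label{eqD}
3j_1-2-(2+\gamma)m=-\al'm+O(1).
\ee

\medskip
\noindent{\it Step 3. The arcs with $\rho j<m$ contribute terms of degree smaller than (\ref{eqD}).}

Here $\rho<\infty$ and $j\le j_1-1$, so $\rho j<m-2$. Fix $j$. By Step 1 we may assume $d\ge\rho j$. Since $a(\rho-2)>\rho$ by (\ref{eqRho}), this condition defines the set
$$
B=\{\ord x\ge(\rho-2)j\}\times B',\qquad B'=\{\ord y=j,\ \ord z_i\ge\rho j/a_i\text{ for all }i\}.
$$

Apply (\ref{eqI}) to the orders $(\rho-2)j$, $j$, $\rho j/a_i$ of $x$, $y$, $z_i$, for which $d=\rho j$. Together with $a(\rho-2)>\rho$, it shows that every monomial $x^iy^kz^b$ of $F-H$ other than $xy^2$ satisfies $\ord(x^{i-1}y^kz^b)>2j$ on $B$. Put $X=F-H$. For fixed $(y,z)\in B'$ we get
$$
X(x)-X(x')=(x-x')\,y^2\,(1+O(t)).
$$
By Hensel's lemma, $X$ can replace $x$ as a coordinate on $B$. It ranges over the series of order $\ge\rho j$, and
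$$\bL^{-\ord x}\,\dd x=\bL^{4j}\,\bL^{-\ord X}\,\dd X.$$

On $B'$ one has $\ord H\ge\rho j$. So for $i\in\{m-1,m\}$,
$$
\int_{\{\ord(X+H)\ge i\}}\bL^{-\ord X}\,\dd X=
\begin{cases}
\bL^{-i-\ord H}&\text{if }\ord H<i,\\
\kappa\bL^{-2i}&\text{if }\ord H\ge i.
\end{cases}
$$
In $S_m$ the arcs with $\ord H\le m-2$ cancel, and the contribution of $B$ is
$$
\kappa\,\bL^{4j-2m}\Big(\vol\big(B'\cap\{\ord H\ge m-1\}\big)-\bL\vol\big(B'\cap\{\ord H\ge m\}\big)\Big).
$$
By Lemma \ref{lemV}, its degree is at most
$$
3j+1-3m+(1-\gamma)\rho j=3j+1-(2+\gamma)m-(1-\gamma)(m-\rho j).
$$
This is smaller than (\ref{eqD}), since $j\le j_1-1$, $\gamma<1$, and $\rho j<m$.

\medskip

By (\ref{eqS}) and Step 3,
$$\deg\big(S_m-\epsilon(1-\theta)\bL^{-\al m}\big)=-\al'm+O(1).$$
Since $\epsilon(1-\theta)\neq0$, Lemma \ref{lemP} (ii) applies. $\hfill\Box$

\subsection{Proof of Theorem \ref{thmA}}

For $n=1$ use Theorem \ref{thmC}, and note that $\frac{10}9<\frac{2e+2}{e+3}<2$ for $e\ge2$.

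For $n\ge3$, take the weighted homogeneous polynomial of Theorem \ref{thmH} with $a=8$. It has $4+2r$ or $5+2r$ variables, so every $n\geq3$ occurs. By (\ref{eqRho}), $0\le3/\rho<\frac{21}{16}$. Hence $\al'$ is an integer only if $3/\rho=\gamma$. The difference $\al'-\al=\frac{21}{16}-3/\rho$ is an integer only if $3/\rho=\frac5{16}$. Neither equality holds for $\rho=\infty$.

Let $\rho<\infty$. If $\gamma=\frac56$, then $3/\rho=c/k$ with $c\in\{2,3\}$ and $k\in\bZ_{>0}$. Either equality would force $5\mid c$. If $\gamma=\frac{41}{42}$, then $3/\rho=c/(7k)$ with integers $1\le c\le21$ and $k>0$. The equalities would force $41\mid c$ and $35\mid c$, respectively. All of these are impossible, so the pole $-\al'$ lies outside $\bZ\cup(-\al+\bZ)$. $\hfill\Box$

\end{document}
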